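\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\dd{{\rm d}}
\def\df{\varphi}

\title{Black Brane Formation without a Threshold in Holographic Confining Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Homogeneous quenches of the horizonless ground state of a confining Einstein-dilaton theory are studied analytically, with full backreaction. The dilaton potential grows like $\df^Pe^{4\df/3}$. The case $P=1/2$ has linear glueball trajectories and includes the model of Ishii, Kiritsis and Rosen, who left the fate of such quenches open. For $0\le P<1$ we prove that every smooth quench which starts at a finite time produces trapped surfaces, however weak or slow it is. The dynamical phase diagram of the ground state therefore has no horizonless phase and no Choptuik line, unlike those of the hard wall and the AdS soliton. We bound the entropy of the first horizon from both sides, and obtain the scaling $\tilde\delta^{\,2+o(1)}$ with the quench amplitude. For $P\le1/2$ we also exclude horizonless evolution under sources that act from the infinite past, such as Gaussian ones, and bound the horizon area from below uniformly in the size of any initial black brane.}

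\begin{document}
\maketitle

\section{Overview}

\subsection{Thermalization and Confinement}

A homogeneous perturbation of a holographic gauge theory generates entropy of order $N_c^2$ when its gravitational dual forms a black brane. For a conformal theory in flat space, the weak field analysis of \cite{BM} finds a black brane at arbitrarily small amplitude. Confinement can change this. In the hard wall model \cite{HW1,HW2} and in the AdS soliton \cite{CLT,MRW}, a weak pulse bounces between the boundary and the end of the geometry and does not collapse. In both examples the lightest black brane lies a finite energy density above the ground state.

The Einstein-dilaton theories of Improved Holographic QCD \cite{GK,GKN} are closer to Yang-Mills theory. Their ground state ends on a naked singularity of the type that is acceptable in holography \cite{Gubser}. It has a discrete glueball spectrum, yet there are black branes with arbitrarily small energy density \cite{GKMN}.

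Ishii, Kiritsis and Rosen \cite{IKR} simulated quenches in a theory of this kind. They found that the lowest quasi-normal mode governs equilibration, and they mapped a dynamical phase diagram for one small black brane initial state. That brane served as an infrared regulator, since the ground state itself could not be evolved. They asked whether the ground state supports scattering solutions that never form a horizon, and anticipated that a Choptuik-like transition \cite{Choptuik} might separate these from collapse. The question is restated in \cite{IKR2}. It had been suggested in \cite{HW1} that weak pulses would scatter at first and might later collapse through weak turbulence. The closest subsequent results we know for these potentials concern linear fluctuations \cite{Alho} and maximally symmetric solutions \cite{KNR}.

\subsection{Quenching the Ground State}

In this work we answer the question for the full non-linear equations, with no regulator. We consider potentials that grow like $\df^Pe^{4\df/3}$, and obtain three results.

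\begin{itemize}
\item For $0\le P<1$, every quench of the ground state that starts at a finite time forms trapped surfaces (theorem \ref{th1}). No condition is placed on its amplitude, duration or shape. Collapse occurs on the first infall.
\item The area of the first horizon is bounded above and below by nearly the same power of the energy in the pulse. For a weak quench of amplitude $\tilde\delta$ its entropy density is $|\tilde\delta|^{2+o(1)}$.
\item For $0\le P\le1/2$, the horizon area has a lower bound that does not depend on how the source was switched on, or on the size of a black brane present initially (theorem \ref{th2}). As a consequence, the ground state is the only horizonless solution with its infrared behavior, even if the source has been varying forever.
\end{itemize}
The model of \cite{IKR} has $P=1/2$, so all three apply to it.

The mechanism is simple. The confining geometry reflects any wave of fixed frequency, but its singularity lies at infinite conformal distance, and the leading edge of a pulse never turns around. The energy needed to make a horizon falls roughly like $\Sigma^3$, where $\Sigma$ is the spatial scale factor. Reflection drains the leading edge more slowly than any power of $\Sigma$, so a horizon eventually forms.

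Our statements concern the classical bulk theory and spatially homogeneous solutions. We take for granted that the quench defines a smooth solution near the AdS boundary for a short time. We prove that a horizon forms, but not that the exterior subsequently becomes static.

Several tools are borrowed. Following a mass ratio along a thin null strip is Christodoulou's method \cite{Chr91}, which he used to show that naked singularities are unstable \cite{Chr99}. A recent application with a negative cosmological constant is \cite{Cic}. Measuring the mass relative to a superpotential goes back to \cite{Boucher,Townsend}. The continuation argument follows \cite{Daf,Kom}, and section \ref{sec:past} was guided by maximum principle bounds for ancient Ricci flows \cite{Chen}. The versions we need are derived below.

Sections \ref{sec:model} and \ref{sec:init} describe the model and the initial states. Section \ref{sec:strategy} derives the inequality on which both theorems rest. The theorems are proved in sections \ref{sec:collapse} and \ref{sec:past} and discussed in section \ref{sec:disc}. Two appendices check our hypotheses for the potential of \cite{IKR} and show that the solution cannot break down before a horizon appears.

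\section{The Model}\label{sec:model}

\subsection{The Action}

We use the conventions of \cite{IKR}, with unit AdS radius. Up to boundary terms,
\begin{equation}
S=\frac1{2\kappa^2}\int\dd^5x\sqrt{-g}\Big(R-\frac43(\partial\df)^2+V(\df)\Big).
\end{equation}
The ground state is determined by its holographic beta function $\dd\df/\dd\ln\Sigma=-B(\df)$, which solves
\begin{equation}\label{eq:B}
BB'=k\,(B-\beta),\qquad k\equiv4-\frac49B^2,\qquad\beta\equiv\frac{9V'}{8V}.
\end{equation}
Primes on $V$, $B$ and $\beta$ are $\df$ derivatives. We make two assumptions.

\begin{itemize}
\item[(V1)] $V$ is smooth and positive, and (\ref{eq:B}) has a $C^1$ solution on the real line with $B'$ bounded and $k\ge k_0>3/2$.
\item[(V2)] $B>0$ for $\df>0$, and $B=\df+O(\df^2)$ near $\df=0$. For some $0\le P<1$,
\begin{equation}\label{eq:IR}
B=\frac32+\frac{9P}{8\df}+O(\df^{-2}),\qquad B'=O(\df^{-2})\qquad\text{as }\df\to+\infty .
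\end{equation}
\end{itemize}
The second describes a flow driven by a dimension three operator into the region where $V\sim\df^Pe^{4\df/3}$. The assumptions imply $|B|<3$, $k\le4$ and $|V'|\le CV$, as well as
\begin{equation}\label{eq:kIR}
3-k=\frac{3P}{2\df}+O(\df^{-2}).
\end{equation}
Throughout, $C$ denotes a positive constant that may change from line to line. In appendix \ref{app:V} we verify (V1) and (V2), with $P=1/2$, for the potential of \cite{IKR},
\begin{equation}\label{eq:V}
V=12\Big(1+\frac{\df^2}{500}\Big)^{1/4}\cosh\frac{4\df}3-b\,\df^2,\qquad b=\frac{10009}{1500}.
\end{equation}

\subsection{Equations of Motion}

We write homogeneous, isotropic solutions in double null form,
\begin{equation}
\dd s^2=-\Omega^2\dd u\,\dd v+\Sigma^2\dd\vec x^{\,2},\qquad\ell\equiv\ln\Sigma .
\end{equation}
Both $u$ and $v$ increase to the future. Ingoing rays have constant $v$ and outgoing rays have constant $u$. With subscripts for partial derivatives, the field equations are
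\begin{align}
(\Sigma^3)_{uv}&=-\tfrac14\Omega^2\Sigma^3V,\label{eq:e1}\\
(\Omega^{-2}\Sigma_v)_v&=-\tfrac49\Omega^{-2}\Sigma\,\df_v^2\qquad\text{and }u\leftrightarrow v,\label{eq:e2}\\
\df_{uv}&=-\tfrac32(\ell_u\df_v+\ell_v\df_u)+\tfrac3{32}\Omega^2V',\label{eq:e3}\\
(\ln\Omega^2)_{uv}&=6\ell_u\ell_v-\tfrac43\df_u\df_v+\tfrac1{12}\Omega^2V.\label{eq:e4}
\end{align}

Our solutions have $\ell_u<0$. A point of the $(u,v)$ plane is \emph{untrapped} if $\ell_v>0$, \emph{marginal} if $\ell_v=0$, and \emph{trapped} if $\ell_v<0$. A marginal point is an apparent horizon, with entropy density $s=2\pi\Sigma^3/\kappa^2$. By (\ref{eq:e1}), the points just after it on its ingoing ray are trapped. By (\ref{eq:e1}) and (\ref{eq:e2}), $\Sigma$ decreases along every future causal curve from a trapped point. Such a point cannot signal to the boundary, and so lies inside a black brane.

In the untrapped region we can use $\ell$ as the parameter along both families of rays. Define
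\begin{equation}
D_+=\frac{\partial_v}{\ell_v},\qquad D_-=\frac{\partial_u}{\ell_u},
\end{equation}
and the gauge invariant quantities
\begin{equation}\label{eq:defs}
\mu=1-\frac{3k(\nabla\ell)^2}{V},\quad\sigma=\frac\mu{1-\mu},\quad q_\pm=D_\pm\df+B,\quad E_\pm=\frac49(1-\mu)q_\pm^2 .
\end{equation}
Here $(\nabla\ell)^2=-4\ell_u\ell_v/\Omega^2$. The \emph{mass ratio} $\mu$ vanishes in the ground state, is less than one at untrapped points, and equals one at marginal points. The $q_\pm$ measure the departure of the dilaton from the ground state flow.

Set $K=V/[3(\nabla\ell)^2]=k(1+\sigma)$. Equation (\ref{eq:e1}) reads $\ell_{uv}=(K-3)\ell_u\ell_v$. Combining it with (\ref{eq:e2}) and (\ref{eq:e3}) gives
\begin{align}
D_\pm\ln(\nabla\ell)^2&=K-4-\tfrac49(D_\pm\df)^2,\\
D_+D_-\df&=\tfrac32(D_-\df-D_+\df)-K(D_-\df+\beta).
\end{align}
From (\ref{eq:B}) we have $[\ln(V/k)]'=\frac89B$ and $K(B-\beta)=(1+\sigma)BB'$. We arrive at the exact first order system
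\begin{align}
D_+\ln|\ell_u|&=k-3+k\sigma,\label{eq:J}\\
D_\pm\mu&=E_\pm-k\mu,\label{eq:mu}\\
D_+q_-&=\big(\tfrac32-k-k\sigma\big)q_--\chi\,q_++BB'\sigma,\qquad\chi\equiv\tfrac32-B'.\label{eq:q}
\end{align}
The last equation also holds with $+$ and $-$ exchanged.

\section{The Initial State}\label{sec:init}

The ground state is the solution with $\mu=q_\pm=0$. We normalize $\Sigma$ so that its source, $f_0=\lim_{\Sigma\to\infty}\Sigma\df$, equals one.

A \emph{quench starting at $v=0$} is a smooth solution that coincides with the ground state for $v\le0$, and whose source $f_0(v)$ is not constant on any interval $[0,v_1]$. Every nonconstant source that is constant before some time has this form after a shift of $v$.

We call the ray $v=0$ the \emph{wavefront}, and fix the coordinate $u$ by setting $\ell=-u$ on it. On the wavefront,
\begin{equation}\label{eq:front}
\mu=q_-=0,\qquad\df=\df_0(u)=\tfrac32u+o(u)\quad\text{as }u\to\infty .
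\end{equation}
Equation (\ref{eq:e1}) then gives $\ell_u<0$ for $v>0$. Local existence (appendix \ref{app:ext}) carries the solution from the boundary region to a neighborhood of any finite piece of the wavefront, and a small enough neighborhood is untrapped. No condition at the singularity is needed.

Section \ref{sec:past} allows more general initial states. We say that a solution has a \emph{regular past} if $\ell_u<0$, and if the outgoing ray through each untrapped point extends to $v=-\infty$, where
\begin{equation}\label{eq:past}
\Sigma\to\Sigma_i,\qquad\liminf\mu\ge0,\qquad\limsup|q_-|\le Q .
\end{equation}
The constants $\Sigma_i\ge0$ and $Q$ are the same for all rays. By (\ref{eq:e2}), the past of such a ray is untrapped.

A solution that approaches the ground state in the far past has $\Sigma_i=0$, with $\mu$ and $q_-$ tending to zero. For a static black brane, $\Sigma_i$ is the horizon value, $\mu\to1$, and regularity of (\ref{eq:q}) gives $q_-\to BB'/k$. The choice $Q=\sup|BB'|/k$ thus covers the ground state and all black branes at once.

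In every case (\ref{eq:mu}) gives $D_+\mu\ge-k\mu$, and therefore
\begin{equation}
0\le\mu<1
\end{equation}
throughout the untrapped region.

\section{Analytic Strategy}\label{sec:strategy}

As an ingoing ray falls, $\ell$ decreases. By (\ref{eq:mu}), the mass ratio then grows at the rate $k\approx3$ and is depleted by the reflected flux $E_-$. We need to control this flux without assuming that any field is small.

Let $w_\pm=\frac23\sqrt{1-\mu}\,q_\pm$, so that $E_\pm=w_\pm^2$. Equations (\ref{eq:mu}) and (\ref{eq:q}) give
\begin{equation}
D_+E_-=\big(3-2k-k\sigma-\tfrac49q_+^2\big)E_--2\chi w_+w_-+\tfrac43BB'\sqrt{\mu\sigma}\,w_- .
\end{equation}
For any $\epsilon>0$,
\begin{equation}
2|\chi w_+w_-|\le\epsilon E_++\frac{\chi^2}\epsilon E_-,\qquad\tfrac43|BB'w_-|\sqrt{\mu\sigma}\le\frac{k\sigma}2E_-+c_B\,\mu,
\end{equation}
where $c_B=8(BB')^2/(9k)$. We drop the $q_+^2$ term and substitute $E_+=D_+\mu+k\mu$. The result is
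\begin{equation}\label{eq:master}
D_+(E_--\epsilon\mu)\le\Big(3-2k+\frac{\chi^2}\epsilon-\frac{k\sigma}2\Big)E_-+(\epsilon k+c_B)\,\mu .
\end{equation}
The only unbounded coefficient is $\sigma$, and it appears with a favorable sign.

Now consider an untrapped outgoing ray that starts on the wavefront, and let
\begin{equation}
r=\ell+u\ge0
\end{equation}
be the increase of $\ell$ along it. For $0<\epsilon\le1$, the right side of (\ref{eq:master}) is at most $A(E_--\epsilon\mu)+2A\mu$, where $A$ depends only on $V$ and $\epsilon$. Integrating from (\ref{eq:front}), with $C_\epsilon=2A$, we obtain
\begin{equation}\label{eq:volterra}
E_-(r)\le\epsilon\mu(r)+C_\epsilon\int_0^re^{C_\epsilon(r-r')}\mu(r')\,\dd r' .
\end{equation}

A first consequence is that a quench cannot be reflected completely at any finite depth.

\begin{lemma}\label{lem:unique}
Let the rectangle $[u',u_1]\times[0,v_1]$ be untrapped, with $\mu=q_-=0$ on $v=0$. If $\mu=0$ on the side $u=u_1$, then $\mu=q_\pm=0$ on the whole rectangle.
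\end{lemma}

\begin{proof}
Put $M(u)=\max_v\mu(u,v)$. By (\ref{eq:mu}), (\ref{eq:volterra}) and compactness, $-\mu_u=|\ell_u|(E_--k\mu)\le CM(u)$. Hence $M(u)\le C\int_u^{u_1}M$, and Gronwall's inequality gives $M=0$. Then $E_\pm=0$ by (\ref{eq:mu}).
\end{proof}

\section{Collapse of the Ground State}\label{sec:collapse}

\begin{theorem}\label{th1}
Assume (V1) and (V2). Every quench of the ground state starting at $v=0$ has trapped points in each strip $0<v\le v_1$.

More precisely, there are positive constants $\eta$ and $u_0$, depending only on $V$, with the following property. Fix $u_1\ge u_0$. Take $v_1$ small enough that the segment $\mathcal I=\{u=u_1,\ 0\le v\le v_1\}$ is untrapped and has $r<\eta u_1$, and let $m=\max_{\mathcal I}\mu$. Then $m>0$, and the solution in the strip stays smooth up to a first value $u_*$ at which a marginal point appears. At that point, for every $\epsilon>0$,
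\begin{equation}\label{eq:bounds}
c_\epsilon\,m^{1+\epsilon}\le\Sigma_*^3\le4m,
\end{equation}
where $c_\epsilon>0$ depends only on $V$, $u_1$ and $\epsilon$.
\end{theorem}

The condition on $\mathcal I$ holds for all small $v_1$, so the second statement implies the first.

To see that $m>0$, note that by (\ref{eq:e1}) the part of the strip between $\mathcal I$ and the boundary is untrapped. If $m=0$, lemma \ref{lem:unique} gives $\dd\df=-B\,\dd\ell$ there. Then $\df$ is the same function of $\Sigma$ as in the ground state, and $f_0(v)=1$ on $[0,v_1]$. This contradicts the definition of a quench.

Let $u_*\le\infty$ be the supremum of the $u$ for which the solution is smooth and untrapped on $[u_1,u]\times[0,v_1]$. In the next two subsections $u_1\le u<u_*$.

\subsection{The Width of the Strip}

Write $J=|\ell_u|$, so that $J=1$ on the wavefront and $r_u=1-J$. We need a lower bound on $J$. This requires control of the dilaton, on which $k$ depends.

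Let $I=\int_0^r\sigma\,\dd r'$ along an outgoing ray. From (\ref{eq:defs}) and (\ref{eq:mu}),
\begin{equation}\label{eq:qplus}
|q_+|\le\tfrac34(E_++1+\sigma),\qquad\int_0^rE_+\,\dd r'\le1+4r .
\end{equation}
Since $D_+\df=q_+-B$ and $|B|<3$,
\begin{equation}\label{eq:osc1}
|\df-\df_0(u)|\le1+7r+I .
\end{equation}

Fix $\gamma\in(P,1)$, and choose $0<\eta<1/18$ with $\frac32P<\gamma(\frac32-9\eta)$. By (\ref{eq:kIR}) and (\ref{eq:front}), we can choose $u_0$ so that for all $u\ge u_0$ we have $e^{3\eta u/2}\ge3$ and
\begin{equation}\label{eq:choice}
\df\ge\df_0(u)-1-9\eta u\quad\Longrightarrow\quad\df\ge u\ \text{ and }\ 3-k(\df)\le\gamma/u .
\end{equation}

At a point with $r\le\eta u$ there are two cases.
\begin{enumerate}
\item If $I\le2\eta u$, then by (\ref{eq:osc1}) the implication (\ref{eq:choice}) applies all along the ray from the wavefront. Thus $k\ge3-\gamma/u$, and (\ref{eq:J}) gives $J\ge e^{-\gamma r/u}$.
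\item If $I>2\eta u$, then (\ref{eq:J}) and $k>3/2$ give $\ln J\ge\frac32(I-r)\ge\frac32\eta u$. Thus $J\ge3$.
\end{enumerate}
In both cases, for $0<\epsilon\le1/4$,
\begin{equation}\label{eq:Jlow}
J\ge1-\frac{\gamma r}u,\qquad J\,(k-2\epsilon)\ge3-2\epsilon-\frac{1+3r}u .
\end{equation}
The first inequality says that $r\,u^{-\gamma}$ does not increase along ingoing rays. Since $r<\eta u_1$ on $\mathcal I$ and $\gamma<1$, the condition $r\le\eta u$ is never saturated. Therefore (\ref{eq:Jlow}) holds throughout the strip, and
\begin{equation}\label{eq:width}
r\le\eta\,u_1^{1-\gamma}u^\gamma .
\end{equation}

\subsection{Growth of the Mass Ratio}

Set $\lambda=C_\epsilon(1+1/\epsilon)$ and consider
\begin{equation}
F(u)=\max_{0\le v\le v_1}e^{-\lambda r}\mu .
\end{equation}
We have $F<1$, and $F(u_1)\ge e^{-\lambda\eta u_1}m>0$.

At a point where the maximum is attained, $\mu(r')\le e^{-\lambda(r-r')}\mu(r)$ for all $r'\le r$. Inserting this in (\ref{eq:volterra}) gives $E_-\le2\epsilon\mu$ at that point. Using (\ref{eq:mu}), (\ref{eq:Jlow}) and (\ref{eq:width}), we find there
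\begin{align}
\partial_u\ln\big(e^{-\lambda r}\mu\big)&=\lambda(J-1)+J\Big(k-\frac{E_-}\mu\Big)\nonumber\\
&\ge3-2\epsilon-\frac{1+(3+\lambda)r}u\ \ge\ 3-2\epsilon-Cu^{\gamma-1},
\end{align}
where $C$ depends on $V$, $u_1$ and $\epsilon$. The lower right Dini derivative of the continuous function $\ln F$ obeys the same bound. We integrate, and absorb the resulting $u^\gamma$ term using $\gamma<1$:
\begin{equation}\label{eq:growth}
1>F(u)\ge c\,m\,e^{3(1-\epsilon)u}.
\end{equation}
Here $c>0$ depends only on $V$, $u_1$ and $\epsilon$.

It follows that $u_*$ is finite, with $e^{-3u_*}\ge(cm)^{1/(1-\epsilon)}$. By lemma \ref{lem:ext} in appendix \ref{app:ext}, the solution extends smoothly beyond $u_*$. The segment $u=u_*$ must therefore contain a marginal point, and trapped points follow it. On this segment $\ell_v\ge0$, so $\Sigma_*\ge e^{-u_*}$. After renaming $\epsilon$, this is the lower bound in (\ref{eq:bounds}).

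\subsection{The Size of the First Horizon}

On $\mathcal I$ we have $\Sigma\le1$, so the upper bound is immediate if $m>1/4$. Suppose $m\le1/4$. Then $I\le r$ on $\mathcal I$, and (\ref{eq:osc1}) and (\ref{eq:choice}) give $\df\ge u_1$ there.

Follow an ingoing ray from $\mathcal I$, and let $y$ be the decrease in $\ell$. Restrict to the range $4me^{3y}\le1$, and suppose that $\mu\le2me^{3y}$ up to the current point. Then $\mu\le1/2$, and (\ref{eq:mu}) gives
\begin{equation}
\int_0^yE_-\le m+4\int_0^y\mu<1,\qquad\text{whence}\qquad\int_0^y|q_-|\le3\sqrt y .
\end{equation}
Enlarge $u_0$ so that $B\ge1$ for $\df\ge u_0-3$. Since $\dd\df/\dd y=B-q_-$ and $y-3\sqrt y>-3$, the dilaton stays in this range, and
\begin{equation}
\df\ge u_1+y-3\sqrt y\ge u_1-\tfrac92+\tfrac12y .
\end{equation}
By (\ref{eq:kIR}), $k-3\le C\df^{-2}$. Hence $\int_0^y(k-3)\le C/u_1\le\ln\frac32$ if $u_0$ is large.

Now $\dd\mu/\dd y\le k\mu$ gives $\mu\le\frac32me^{3y}$, which improves on our supposition. The supposition therefore holds on the whole range, and $\mu\le1/2$ there. A marginal point must have $e^{-3y}<4m$. This completes the proof of theorem \ref{th1}.\hfill$\square$

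\subsection{Scaling with the Amplitude}

Consider the sources $f_0=1+\tilde\delta\,\hat f(v)$ with a fixed profile starting at $v=0$, and fix the segment $\mathcal I$. For this subsection only, assume that the solution between the boundary and $\mathcal I$ depends smoothly on $\tilde\delta$, as in the usual weak field expansion. On $\mathcal I$ we then have $q_+=\tilde\delta\,q^{(1)}+O(\tilde\delta^2)$.

The function $q^{(1)}$ cannot vanish identically. If it did, the linearization of (\ref{eq:q}) and of its mirror image would have zero data on $\mathcal I$ and on the wavefront. The linearized $q_\pm$ would then vanish out to the boundary, forcing $\hat f=0$ on $[0,v_1]$.

Equation (\ref{eq:mu}) now gives $m=c\,\tilde\delta^2+O(\tilde\delta^3)$ with $c>0$. By (\ref{eq:bounds}), the entropy density $s_*$ of the first horizon in the strip obeys
\begin{equation}\label{eq:exponent}
\lim_{\tilde\delta\to0}\frac{\ln s_*}{\ln|\tilde\delta|}=2 .
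\end{equation}
The exponent is independent of $P$ and of the profile. For comparison, the weak marginal quench of a four dimensional conformal theory gives the exponent $3/2$ \cite{BM}.

\section{Sources Acting from the Infinite Past}\label{sec:past}

Theorem \ref{th1} uses a sharp wavefront. The Gaussian source of \cite{IKR} has none. Truncating its tail produces one, but the resulting horizon might conceivably shrink to nothing as the truncation is removed. The same worry applies to a regulating black brane. We now give a bound that is insensitive to both.

\begin{theorem}\label{th2}
Assume (V1) and (V2) with $P\le1/2$. There are constants $\df_*$ and $C$, depending only on $V$ and $Q$, with the following property. Let $p$ be an untrapped point of a solution with a regular past, and suppose $\df_p\ge\df_*$. If the ingoing ray from $p$ stays untrapped until $\Sigma=e^{-N}\Sigma_p$, with $N\ge\df_p$, then
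\begin{equation}\label{eq:th2}
\mu_p\le\frac C{\df_p\ln(1+N/\df_p)} .
\end{equation}
\end{theorem}

Let $y=\ell_p-\ell$ be the \emph{depth} below $p$. The ingoing ray from $p$ reaches depth $N$ at some $u_N$. All outgoing rays with $u_p\le u\le u_N$ are untrapped for $v\le v_p$. Since $\Sigma_i<e^{-N}\Sigma_p$, the one through $p$ reaches depth $N$ at a finite past time. The triangle
\begin{equation}
T_N(p)=\{u\ge u_p,\ v\le v_p,\ y\le N\}
\end{equation}
is therefore compact and untrapped. From any of its points, the future ingoing ray and the past outgoing ray remain in it down to depth $N$. Along both, $D_\pm=-\dd/\dd y$.

\subsection{Rough Bounds}

We first bound $q_-$. Put $c_1=k_0-\frac32$. From (\ref{eq:q}) and the first inequality of (\ref{eq:qplus}),
\begin{equation}
D_+|q_-|\le-c_1(1+\sigma)|q_-|+C_1E_++C(1+\sigma).
\end{equation}
Since $E_+\le D_+\mu+4$, the combination $Y=|q_-|-C_1\mu$ obeys $D_+Y\le(1+\sigma)(C-c_1Y)$. It can never exceed $\max(Q,C/c_1)$. Hence $|q_-|\le C$ at all untrapped points.

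Along an ingoing ray, (\ref{eq:mu}) now gives
\begin{equation}
\frac{\dd(1-\mu)}{\dd y}\le C_2(1-\mu)-\frac32,\qquad C_2\ge1 .
\end{equation}
If $1-\mu\le1/(2C_2)$ at some point, then $\mu$ reaches one within a further depth $1/2$. It follows that $1-\mu>1/(2C_2)$ on $T_{N-1}(p)$, and so $q_\pm^2\le CE_\pm$ there.

Take a null segment in $T_{N-1}(p)$ that spans a depth $t$, and suppose $\mu\le M$ on it. By (\ref{eq:mu}), $\int E_\pm\,\dd y\le M(1+4t)$. The Cauchy-Schwarz inequality bounds the change of the dilaton along the segment:
\begin{equation}\label{eq:segment}
\Big|\Delta\df-\int B\,\dd y\Big|\le C(1+t)\sqrt M .
\end{equation}
Every point of a triangle is joined to its apex by two such segments. Taking $M=1$, we get a constant $C_0\ge1$ such that
\begin{equation}\label{eq:osc2}
|\df-\df_{p'}|\le C_0(1+L)\qquad\text{on any }T_L(p')\subset T_{N-1}(p).
\end{equation}

\subsection{A Comparison Principle}

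Define
\begin{equation}\label{eq:theta}
\nu=\tfrac23E_--\mu,\qquad\theta(\df)=3-k+\big|\tfrac23\chi^2-\tfrac32\big|+\tfrac23c_B=\frac{3P}{2\df}+O(\df^{-2}).
\end{equation}
The bound on $q_-$ shows that $\nu$ is bounded above by a constant $\nu_{\max}$. Fix $c_0\in(0,\frac12]$ with $5/(6c_0)>\nu_{\max}$.

We rewrite (\ref{eq:mu}), and (\ref{eq:master}) with $\epsilon=3/2$, using $E_-=\frac32(\mu+\nu)$ and $\sigma\ge\mu\ge0$. This gives
\begin{align}
D_-\mu&\le\tfrac32(\nu-\mu)+\theta\mu,\label{eq:c1}\\
D_+\nu&\le\tfrac32(\mu-\nu)+\theta(\mu+2\nu)-c_0\mu\nu\qquad\text{wherever }\nu\ge0 .\label{eq:c2}
\end{align}
The last term comes from the $\sigma$ term in (\ref{eq:master}). It is the non-linear effect responsible for the theorem.

\begin{lemma}\label{lem:comp}
Let $T_L(p')\subset T_N(p)$, and measure $y$ from $p'$. Suppose that $\theta(\df)<\Theta(y)$ on $T_L(p')$, where $\Theta$ is $C^1$, non-increasing, and lies in $[0,\frac18]$. Then
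\begin{equation}
\mu_{p'}\le C\left[\int_0^L\exp\Big(-2\int_0^y\Theta\Big)\dd y\right]^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let a dot denote $\dd/\dd y$. Solve $\dot G=G(G-2\Theta)$ with $G(L)=\frac14$. The reciprocal $z=1/G$ obeys the linear equation $\dot z=2\Theta z-1$. Since $\Theta\le\frac18$, we have $z\ge4$ on $[0,L]$, and
\begin{equation}\label{eq:z}
z(0)\ge\int_0^L\exp\Big(-2\int_0^y\Theta\Big)\dd y .
\end{equation}
Define the barriers
\begin{equation}
\bar\mu=\frac{4G}{c_0},\qquad\bar\nu=(1+\xi)\bar\mu,\qquad\xi=\tfrac23(\Theta-G)\in\big[-\tfrac16,\tfrac1{12}\big].
\end{equation}
At $y=L$ we have $\mu<\bar\mu$ and $\nu<\bar\nu$, by the choice of $c_0$.

Suppose one of these strict inequalities fails somewhere in the triangle, and take a point of greatest depth where it does. There $\mu\le\bar\mu$ and $\nu\le\bar\nu$, and both inequalities are strict at all greater depths.

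If $\mu=\bar\mu$ at this point, then $D_-(\mu-\bar\mu)\ge0$. But (\ref{eq:c1}) gives
\begin{equation}
D_-\mu<\big(\tfrac32\xi+\Theta\big)\bar\mu=(2\Theta-G)\bar\mu=D_-\bar\mu ,
\end{equation}
a contradiction.

If $\nu=\bar\nu$, then $D_+(\nu-\bar\nu)\ge0$. In (\ref{eq:c2}) we may replace $\theta$ by $\Theta$. We may then replace $\mu$ by $\bar\mu$, because $c_0\bar\nu\le\frac{13}{12}<\frac32$. Thus
\begin{align}
\frac{D_+(\bar\nu-\nu)}{\bar\mu}&\ge(2\Theta-G)(1+\xi)-\dot\xi+\tfrac32\xi-\Theta(3+2\xi)+4G(1+\xi)\nonumber\\
&=2G\big(1+\tfrac13\Theta-\tfrac23G\big)-\tfrac23\dot\Theta>0 ,
\end{align}
again a contradiction. Hence $\mu_{p'}<4/(c_0z(0))$, and (\ref{eq:z}) gives the claim.
\end{proof}

\subsection{The Infrared Bound}

We prove theorem \ref{th2} by applying lemma \ref{lem:comp} twice. The constant $\df_*$ is taken large enough for each step.

First let $p'\in T_{N/2}(p)$ have $\Phi\equiv\df_{p'}\ge\df_*/2$, and set $L=\Phi/(4C_0)$. By (\ref{eq:osc2}) and $N\ge\df_p$, we have $L\le\frac38N+\frac14$, so $T_L(p')\subset T_{N-1}(p)$. By (\ref{eq:osc2}) again, $\df\ge\Phi/2$ on this triangle. The lemma applies with the constant $\Theta=C/\Phi$, and gives $\mu_{p'}\le C/\Phi$. In other words,
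\begin{equation}\label{eq:first}
\mu\le C/\df\qquad\text{at all points of }T_{N/2}(p)\text{ with }\df\ge\df_*/2 .
\end{equation}

Next we show that the dilaton grows almost as it does in the ground state. Consider a null segment in $T_{N/2}(p)$ that descends by $t\le1$ from a point with $\df=\Phi\ge\df_*-1$. By (\ref{eq:osc2}), $\df\ge\Phi-2C_0$ on it. Equations (\ref{eq:IR}), (\ref{eq:segment}) and (\ref{eq:first}) then give
\begin{equation}\label{eq:step}
\Delta\df\ge\tfrac32t-C\Phi^{-1/2}\ge\tfrac32t-\tfrac12 .
\end{equation}

Any point of $T_{N/2}(p)$ is reached from $p$ by a chain of such segments, all but two of which have $t=1$. By induction, a segment of the chain that starts at depth $y'$ has $\Phi\ge\df_p+y'-1$. Summing the first inequality in (\ref{eq:step}) along the chain gives
\begin{equation}
\df\ge X-C\sqrt X,\qquad X\equiv\df_p+\tfrac32y .
\end{equation}

Since $P\le1/2$, equation (\ref{eq:theta}) now shows that on $T_{N/2}(p)$
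\begin{equation}
\theta<\Theta\equiv\frac3{4X}+\frac C{X^{3/2}},\qquad\text{for which}\qquad\exp\Big(-2\int_0^y\Theta\Big)\ge\frac{\df_p}{CX}.
\end{equation}
A second application of the lemma, with apex $p$ and $L=N/2$, gives (\ref{eq:th2}).\hfill$\square$

\subsection{Absence of Scattering Solutions}

Suppose that a quench produces a point $p$ with $\df_p\ge\df_*$ and $\mu_p>0$. Theorem \ref{th2} says that the ingoing ray from $p$ cannot stay untrapped below
\begin{equation}\label{eq:uniform}
\Sigma_{\min}=\Sigma_p\exp\Big(-\df_p\,e^{C/(\df_p\mu_p)}\Big).
\end{equation}

If the quench starts at a finite time, from the ground state or from a static black brane, this ray does meet an apparent horizon. Indeed, by lemma \ref{lem:ext} it cannot end at finite $u$ while untrapped. It also cannot stay untrapped beyond $u_*$ in the first case, or beyond the initial horizon in the second. The horizon it meets has $\Sigma\ge\Sigma_{\min}$.

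This bound involves only the fields at $p$. It is therefore uniform over any family of truncations, or of initial black branes, for which those fields converge with $\mu_p$ bounded away from zero. There is also a statement that needs no limiting procedure.

\begin{corollary}
Let $P\le1/2$. Consider a solution with a regular past and $\Sigma_i=0$, such that $\df\to+\infty$ in the past of each outgoing ray. Suppose it is horizonless, meaning that every ingoing ray stays untrapped until $\Sigma\to0$. Then it is the ground state, and its source is constant.
\end{corollary}

\begin{proof}
Fix an outgoing ray $u=u_a$. In its far past $\df\ge\df_*$, so theorem \ref{th2} with $N\to\infty$ gives $\mu=0$ there. Suppose that $\mu$ does not vanish on the entire ray. Since $D_+\mu\ge-k\mu$, it vanishes exactly on a half line $v\le v_a$.

From $D_-\mu\ge-k\mu$ and $\mu\ge0$ we get $\mu=0$, and then $q_\pm=0$, on the region $u\ge u_a$, $v\le v_a$. After rescaling $\Sigma$, the ray $v=v_a$ is therefore a wavefront obeying (\ref{eq:front}).

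A thin strip behind this wavefront is untrapped all the way to $u=\infty$, by hypothesis. By lemma \ref{lem:unique} it has $m>0$. This contradicts (\ref{eq:growth}). Hence $\mu=0$ everywhere, and (\ref{eq:mu}) gives $q_\pm=0$.
\end{proof}

The corollary allows an arbitrary source. It excludes horizonless evolution under a Gaussian quench of any amplitude and width. It also excludes horizonless periodically driven states, and homogeneous oscillating glueball condensates, that satisfy its infrared conditions.

\section{Discussion}\label{sec:disc}

The dynamical phase diagram of \cite{IKR} separates quenches that end on small black branes from those that end on large ones. Its authors asked whether a further line would appear for the ground state, with horizonless solutions below it and Choptuik scaling above it. We have shown that there is no such line. The critical amplitude is zero for every quench width, and the power law that remains is (\ref{eq:exponent}). By the area theorem, the lower bound in (\ref{eq:bounds}) also applies to any final black brane.

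The expectation of a threshold rested on the fact that glueballs are stable at leading order in $1/N_c$. Our results do not conflict with the real linear spectrum. They show that the linear approximation cannot hold uniformly in the infrared. By (\ref{eq:bounds}), no horizon forms in the initial strip until $\Sigma^3$ is as small as $4m$. A simulation with a cutoff above this depth would miss that horizon.

The two restrictions on $P$ have different origins. Theorem \ref{th1} needs the width (\ref{eq:width}) to grow more slowly than the depth. It says nothing about $P\ge1$, or about steeper exponentials. Theorem \ref{th2} needs $\int\dd y\,y^{-2P}$ to diverge, and the value $P=1/2$ that gives linear glueball trajectories is the last one for which it does.

The same value was found by Kiritsis, Nitti and Raymond \cite{KNR} in a study of flows with de Sitter slices. At positive curvature they find solutions ending on an acceptable singularity for $P>1/2$, and none for $P\le1/2$. Our corollary is a counterpart of their negative result for arbitrary time dependence. Their solutions at $P>1/2$ suggest that its range cannot be enlarged.

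It remains to show that the exterior settles to a static black brane, and to find how long this takes. On the small black brane branch, the quasi-normal modes computed in \cite{Alho} approach the real glueball spectrum as the horizon shrinks. We therefore expect a weak quench to form a horizon early and then feed it slowly, over many glueball oscillations. Inhomogeneous perturbations, and corrections at finite $N_c$ that must matter for the smallest horizons, are also outside the present analysis.

\appendix

\section{The Dilaton Potential}\label{app:V}

Here we verify (V1) and (V2) for (\ref{eq:V}). The potential is even, so we take $\df>0$. Write $x=4\df/3$ and $g=(1+\df^2/500)^{1/4}$. We have $V'\ge(\frac{64}3-2b)\df>0$, so $V\ge12$ and $\beta>0$. We claim that
\begin{equation}\label{eq:betabound}
\beta<\min(\df,M),\qquad M=\tfrac{15}8 .
\end{equation}

For $\df\le M$ we have $1\le g\le1.002$ and $g'\le g\df/1000$. Therefore
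\begin{align}
\frac89V-\frac{V'}\df&\ge g\Big[\Big(\frac{32}3-0.012\Big)\cosh x-\frac{64}3\frac{\sinh x}x\Big]+2b-\frac b2x^2\nonumber\\
&\ge2.64-1.57x^2+0.26x^4>0 .
\end{align}
In the second line we dropped the Taylor coefficients of the bracket beyond $x^4$, all of which are positive. The remaining quadratic in $x^2$ has negative discriminant.

For $\df\ge M$, that is $x\ge5/2$, we use $g'/g<0.012$ to get
\begin{equation}
\tfrac53V-V'\ge3.85\cosh x-6.26x^2+10x .
\end{equation}
The right side is convex for $x\ge5/2$, and its value and slope at $x=5/2$ are positive. This proves (\ref{eq:betabound}).

Equation (\ref{eq:B}) reads $B'=k(1-\beta/B)$. Let $\bar B=Mt(2-t)$ for $t=\df/M\le1$, and $\bar B=M$ for $t\ge1$. On $[0,1]$ we have $t(2-t)^2\le\frac{32}{27}$, so $k(\bar B)\ge4-\frac{50}{27}t\ge4-2t$. Together with (\ref{eq:betabound}), this gives
\begin{equation}
k(\bar B)\Big(1-\frac\beta{\bar B}\Big)>(4-2t)\,\frac{1-t}{2-t}=\bar B'\qquad(0<t<1).
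\end{equation}
For $t\ge1$ the left side is positive and $\bar B'=0$. A solution followed toward smaller $\df$ therefore cannot cross $\bar B$ from below. It cannot reach zero at positive $\df$ either, because $B'<0$ wherever $B<\beta$.

Take the solutions with $B(n)=3/2$ and let $n\to\infty$. A subsequence converges to a solution on $(0,\infty)$ with $0<B\le\bar B$. In particular $k\ge39/16$.

At large $\df$, $\beta=\frac32+\frac9{16\df}+O(\df^{-3})$ and $\beta'=O(\df^{-2})$. The difference $B-\beta$ is bounded and satisfies $(B-\beta)'=(k/B)(B-\beta)-\beta'$, with $k/B>1$. Hence
\begin{equation}
B-\beta=\int_\df^\infty\exp\Big(-\int_\df^{\tilde\df}\frac kB\Big)\beta'(\tilde\df)\,\dd\tilde\df=O(\df^{-2}).
\end{equation}
This gives (\ref{eq:IR}) with $P=1/2$.

Near $\df=0$, $\beta=\frac34\df+O(\df^3)$. The ratio $\rho=B/\df$ lies in $(0,2]$ and obeys
\begin{equation}
-\df\rho'=\frac{(\rho-1)(\rho-3)+O(\df^2)}\rho .
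\end{equation}
As $\df$ decreases, $\rho$ is driven to one, and linearizing there gives $\rho=1+O(\df)$. Then $B'\to1$, and the odd extension of $B$ is a $C^1$ solution on the real line with bounded derivative.

\section{Continuation of the Solution}\label{app:ext}

We first recall local existence. For $\Psi=(\ell,\df,\ln\Omega^2)$, equations (\ref{eq:e1}), (\ref{eq:e3}) and (\ref{eq:e4}) express $\Psi_{uv}$ as a bilinear form in $\Psi_u$ and $\Psi_v$, plus a smooth function of $\Psi$. Given bounds on $\Psi$ and $\Psi_v$, this is a linear equation in $v$ for $\Psi_u$, which bounds $\Psi_u$ over any finite range of $v$. Integrating over a short range of $u$ recovers the assumed bounds. The standard iteration therefore gives a smooth solution on a thin strip along an entire compact outgoing segment. The same holds with $u$ and $v$ exchanged. The constraints (\ref{eq:e2}) propagate by the Bianchi identity.

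\begin{lemma}\label{lem:ext}
Suppose the solution is smooth and untrapped, with $\mu\ge0$, on $\mathcal R=[u_1,u_2)\times[0,v_1]$. Suppose also that the data on $v=0$ are smooth, with $\Sigma>0$, up to and beyond $u_2$. Then the solution extends smoothly beyond $u_2$ for all $0\le v\le v_1$.
\end{lemma}

\begin{proof}
By monotonicity, $\Sigma(u_2,0)\le\Sigma\le\Sigma(u_1,v_1)$ on $\mathcal R$. Integrating (\ref{eq:e1}) then gives $\iint_{\mathcal R}\Omega^2V\,\dd u\,\dd v<\infty$. From $\mu\ge0$ and (\ref{eq:e1}),
\begin{equation}
|\ell_u\ell_v|+|\ell_{uv}|\le C\Omega^2V .
\end{equation}

By (\ref{eq:e3}), the function $\psi=\Sigma^{3/2}\df$ obeys
\begin{equation}
\psi_{uv}=\big(\tfrac32\ell_{uv}+\tfrac94\ell_u\ell_v\big)\psi+\tfrac3{32}\Sigma^{3/2}\Omega^2V' .
\end{equation}
Thus $|\psi_{uv}|\le C\Omega^2V(1+|\psi|)$, and Gronwall's inequality in two variables bounds $\psi$, and hence $\df$.

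Equation (\ref{eq:e3}) also gives
\begin{equation}
\df_u\df_v=\tfrac12(\df^2)_{uv}+\tfrac34\big[(\ell_u\df^2)_v+(\ell_v\df^2)_u\big]-\tfrac32\ell_{uv}\df^2-\tfrac3{32}\Omega^2V'\df .
\end{equation}
Since $\ell$ is bounded and monotonic along each ray, the integral of the right side over any subrectangle is uniformly bounded. Integrating (\ref{eq:e4}) then bounds $|\ln\Omega^2|$.

Now (\ref{eq:e1}) bounds $\ell_u$ and $\ell_v$. Equation (\ref{eq:e3}) becomes a linear system for $\df_u$ and $\df_v$ with bounded coefficients, and (\ref{eq:e4}) then bounds the first derivatives of $\Omega$. Higher derivatives obey linear equations and are bounded inductively. The solution is therefore smooth up to $u=u_2$, and local existence continues it.
\end{proof}

\end{document}
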